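# Dilatation and second derivatives of discrete conformal maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Koebe distortion theorem for discrete conformal maps between arbitrary Delaunay triangulations in the plane. If the source has mesh size $h$, the Möbius transformations attached to the faces reproduce a conformal map and its first two derivatives in the interior, with error $O(h)$. The constant is absolute, and for the second derivative the order is optimal. Nothing is assumed about angles or vertex degrees, and edge flips are allowed. The same estimates hold for circle packings with disjoint or tangent circles. As an application we answer a question of Born, Bücking, and Springborn: in their family of piecewise projective interpolations, only the circumcircle preserving one adds no zigzag to the images of lines.

30C62, 52C26

## 1 Overview and motivation

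By Koebe's distortion theorem, the derivative of a univalent function at one point controls all its derivatives on compact sets. This paper establishes such control, up to second order, for the following discrete maps.

**1.1 Definition** ([20, 4]). Two triangulations with the same combinatorics are *discretely conformally equivalent* if their edge lengths satisfy $\tilde\ell_{xy}=e^{(u_x+u_y)/2}\ell_{xy}$ for some function $u$ on the vertices. The *discrete conformal map* $F$ between them is projective on each triangle and takes circumcircles to circumcircles.

Born, Bücking, and Springborn [5] determined the dilatation of $F$ on a single triangle. We ask how large it can be when the triangle is part of a mesh, and how closely $F$ must then follow a conformal map. Suppose that both triangulations are planar and Delaunay, and that the first covers the unit disk with circumradii at most $h$. For a triangle $T$, let $M_T$ be the Möbius transformation that agrees with $F$ at its vertices.

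In Section 5, we show that the dilatation on $T$ is $1+O(R_T)$ away from the boundary, where $R_T$ is the circumradius (Theorem 5.1, Corollary 5.2). This holds however thin $T$ is.

In Section 7, we prove the main result (Theorem 7.1). After normalizing $F$ by a similarity, there is a conformal map $f$ on the disk of radius $1/2$ such that, on every triangle,

$$|F-f|\le Ch^2,\qquad |M_T'-f'|\le Ch^2\log\frac1h,\qquad |M_T''-f''|\le Ch. \tag{1}$$

The constant $C$ is absolute, and the last estimate is optimal. The theorem allows the two triangulations to differ by flips, as they do in discrete uniformization [13]. It also covers the decorated maps of Bobenko and Lutz [3], which include inversive distance packings [6] with disjoint circles. Tangent circle packings follow as a limit (Corollary 7.3).

In Section 8, we turn to the question with which [5] ends. Circumcircle preserving interpolation looks better than the other members of a natural one-parameter family, although it does not minimize dilatation. Which mathematical property singles it out? We show that, on meshes with angles bounded below, it is the only member for which the images of lines have the correct total absolute curvature in the limit (Theorem 8.1).

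The closest earlier result concerns tangent circle packings. After the convergence theorem of Rodin and Sullivan [24] and work on derivatives such as [10], He and Schramm [15] proved convergence of two derivatives for arbitrary combinatorics. For hexagonal packings they obtained all derivatives [16]. Estimate (1) gives the optimal interior rate for the second derivative in [15], and extends the derivative estimates to the other theories above.

For Definition 1.1, convergence of higher derivatives was known on triangular lattices, by Bücking [7, 8] and, in terms of the $M_T$, by Lam [18]. The other convergence theorems we know concern maps or scale factors, and assume equilateral or suitably regular meshes [12, 14, 19, 22, 26]. Without such assumptions, there are recent rigidity theorems of Liouville and Schwarz type [21, 27]; see also [9].

Several ingredients are borrowed. The passage to convex surfaces in hyperbolic space comes from [4, 3]. The maximum principle of Section 3 is a form of the classical one for convex caps [23], and has relatives in [9, 22]. Counting nodal domains as in Section 4 is an idea used by van der Holst [17]. Here it replaces the argument principle of [15]. We also use Ahlfors' proof of the Schwarz lemma [1], the length–area method [24], and an iteration over scales in the manner of [2].

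## 2 Meshes, domes, and osculating Möbius transformations

In this section, we fix the general setting, essentially that of [3]. We write $B(z,r)$ for an open disk and $B_r=B(0,r)$. The letter $C$ denotes absolute constants.

**2.1 Definition.** A *mesh* is a finite family of convex polygons in $\mathbb C$, called *cells*, that meet edge to edge, together with pairwise disjoint closed disks $D_x$ of radius $r_x\ge0$ centered at the vertices $x$. For each cell $T$ there must be a function
$$P_T(z)=R_T^2-|z-o_T|^2$$
with $P_T(x)\le-r_x^2$ at all vertices, and equality at the vertices of $T$. Cells with a common edge must have different functions $P_T$.

The circle $P_T=0$ is the *face circle* of $T$. If all $r_x$ vanish, it is the circumcircle, and every Delaunay triangulation becomes a mesh when adjacent cocircular triangles are merged. Our results are local, so they also apply to locally finite meshes.

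Since the vertex disks are disjoint, every edge of $T$ meets the open face disk. Hence a ray from a vertex $x$ into $T$ enters this disk before it leaves $T$. It meets the face circle at distances $d_1<d_2$ with $d_1d_2=r_x^2$. The initial segments of length $d_1$, over all cells at $x$, form the *tip* at $x$. It lies in $D_x$.

Let $P=\max_TP_T$. Then $P=P_T$ on $T$, and $\varphi=|z|^2+P$ is convex and affine on cells. The points of the mesh with $P\le0$ are those of the tips. On the tip at $x$, with $d=|z-x|$,

$$-P(z)=(d_1-d)(d_2-d)\le(r_x-d)^2. \tag{2}$$

The *dome* is the graph of $\sqrt P$ over $\{P>0\}$ in the upper half-space $\mathbb H^3$. It lies on the boundary of a convex set, the common exterior of the hemispheres over the face circles. We identify Minkowski space with the Hermitian $2\times2$ matrices, with quadratic form $-\det$. The point of the dome over $z$ is then $H(z)/\sqrt{P(z)}$, where
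$$H(z)=\begin{pmatrix}\varphi(z)&z\\ \bar z&1\end{pmatrix},\qquad\det H=P.$$

**2.2 Definition.** Let $F:\Omega\to\tilde\Omega$ be an orientation preserving homeomorphism between domains covered by two meshes, which matches the vertices in these domains. It is *discrete conformal* if the source edges and the preimages of the target edges cut $\Omega$ into a locally finite family of closed *pieces* $Q$, and

$$\sigma(z)\,\tilde H(F(z))=M_QH(z)M_Q^*\qquad(z\in Q) \tag{3}$$

for a continuous function $\sigma>0$ and matrices $M_Q\in\mathrm{SL}_2(\mathbb C)$. We say that $F$ has *mesh size $h$* if the face circles and vertex disks of the source cells meeting $\Omega$ have radii at most $h$.

For two triangulations with the same combinatorics, put $\sigma(x)=e^{-u_x}$. Comparing Gram matrices shows that (3) can be solved precisely if
$$\tilde r_x=e^{u_x}r_x,\qquad\tilde\ell_{xy}^2-\tilde r_x^2-\tilde r_y^2=e^{u_x+u_y}(\ell_{xy}^2-r_x^2-r_y^2).$$
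For $r=0$ this is Definition 1.1. For $r>0$ it says that inversive distances are preserved. If $r=0$ and the combinatorics differ, $F$ is the piecewise projective map of [25]. No bound on the size of the target mesh is assumed.

Taking determinants in (3) gives $P=\sigma^2\,\tilde P\circ F$. So $F$ maps tips to tips and lifts to an isometry of the domes with their path metrics. Edges lift to geodesics. A source edge and the preimage of a different target edge meet only at vertices, or transversally at points with $P>0$, called *crossings*. Vertices and crossings are *nodes*, and the segments between consecutive nodes are *sides*.

We always work at distance more than $10h$ from $\partial\Omega$. There the pieces are convex polygons of diameter at most $3h$.

We regard $M_Q=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ also as a Möbius transformation, and choose its sign as convenient. Let $Q$ lie in the cell $T$. Since $F$ preserves orientation, $M_Q$ maps the face disk of $T$ onto a target face disk. So its pole $-d/c$ lies outside the closed face disk of $T$. With $g(z)=cz+d$ and $o=o_T$, equation (3) gives

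$$\sigma=|g|^2+|c|^2P,\qquad F=M_Q+\frac{\bar cP}{g\sigma}, \tag{4}$$

$$|\nabla\sigma|=2|c|\,|g(o)|,\qquad\sigma^2F_z=\overline{g(o)\,g},\qquad\sigma^2F_{\bar z}=-\bar c\,\big((z-o)\bar g+\bar cP\big). \tag{5}$$

Note that $|P|\le h^2$ and $|\nabla P|\le3h$. Where $\sigma$, $1/\sigma$, and $c$ are bounded and $h$ is small, it follows that

$$F=M_Q+O(|c|h^2),\quad F_z=M_Q'+O(|c|h),\quad F_{\bar z}=O(|c|h),\quad\sigma|M_Q'|=1+O(|c|^2h^2). \tag{6}$$

**2.3 Remark.** Let $G$ be a Möbius transformation whose pole lies outside the closed face disks and vertex disks of all target cells meeting $\tilde\Omega$. The conditions on these disks are Möbius invariant, so their images define a new mesh, whose dome is the image of the old one. The matrices $GM_Q$ define a discrete conformal map into this mesh, which we denote by $G\bullet F$.

## 3 A maximum principle

We identify a Hermitian matrix $A$ with the function $A(z)=\alpha|z|^2+2\operatorname{Re}(\bar\beta z)+\gamma$, so that $\det A=\alpha\gamma-|\beta|^2$. For Hermitian $A$ and $\tilde A$, define on $\Omega$
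$$L=\operatorname{tr}(AH)=A(z)+\alpha P,\qquad\tilde L=\sigma\operatorname{tr}(\tilde A\,\tilde H\circ F).$$
Both functions are continuous and affine on pieces. The quotients $\lambda=L/\sqrt P$ and $\tilde\lambda=\tilde L/\sqrt P$ are restrictions of linear functions on Minkowski space to the two domes.

On the hemisphere of a cell $T$, the derivative of $\lambda$ along the downward unit normal is the constant
$$\nu_T=\frac{A(o_T)-\alpha R_T^2}{R_T}.$$
A geodesic of a convex surface turns toward the convex side at an edge. This gives the following rule.

> (K) When a geodesic of the dome crosses the edge between $T$ and $T'$, the derivative of $\lambda$ jumps by a negative multiple of $\nu_T+\nu_{T'}$.

We call $L$ *admissible* at $z$ if $\nu_T>0$ for all cells containing $z$ and, in case $z$ is a vertex, $A>0$ on $D_z$. The same terminology applies to the target.

**3.1 Lemma.** *Let $\Gamma$, $\tilde\Gamma$ be nondegenerate closed convex polygons of equal length, parametrized by arclength, both in the euclidean or both in the hyperbolic plane. Let $o$ be strictly inside $\Gamma$, and let $\tilde o$ be any point. If $d(\tilde o,\tilde\Gamma(s))\le d(o,\Gamma(s))$ for all $s$, then equality holds for all $s$.*

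*Proof.* Projecting $\tilde o$ to the region bounded by $\tilde\Gamma$ increases no distance, so assume that it lies there. Subdivide the parameter circle at the corners of both polygons, and at $\tilde o$ if it lies on $\tilde\Gamma$.

Let $\psi(s)$ be the square of $d(o,\Gamma(s))$ in the euclidean case, and its hyperbolic cosine in the hyperbolic case. Define $\tilde\psi$ likewise. On each subinterval both functions solve $\psi''=2$, respectively $\psi''=\psi$. Their derivatives can only jump down, and $\psi'$ jumps strictly at the corners of $\Gamma$.

Put $\psi_\tau=(1-\tau)\tilde\psi+\tau\psi$ for $0<\tau\le1$. A solution comes from a point off the line if and only if $\psi>\psi'^2/4$, respectively $\psi>\sqrt{1+\psi'^2}$. These conditions are convex, so $\psi_\tau$ describes a triangle over each subinterval. Let $\rho_k$ be the length of the common leg at the $k$th subdivision point, and let $\beta_k^\pm$ be the base angles there. The jump condition says that $\beta_k^-+\beta_k^+\le\pi$, strictly at the corners of $\Gamma$. By the law of cosines, the sum $\Theta$ of the apex angles satisfies
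$$\frac{d\Theta}{d\tau}=-\sum_k\frac{\cot\beta_k^-+\cot\beta_k^+}{\operatorname{sn}\rho_k}\,\frac{d\rho_k}{d\tau},$$
where $\operatorname{sn}\rho$ is $\rho$, respectively $\sinh\rho$. Since $d\rho_k/d\tau\ge0$, the function $\Theta$ decreases strictly unless $\psi=\tilde\psi$ at all corners of $\Gamma$.

Now $\Theta(1)=2\pi$ and $\Theta(0+)\le2\pi$. The latter is clear if $\tilde o$ is inside $\tilde\Gamma$. If it lies on $\tilde\Gamma$, each of the two adjacent triangles has a leg of order $\sqrt\tau$, while its other two sides differ by $O(\tau)$. Their apex angles tend to $\pi/2$, and the sum of the others tends to the angle of $\tilde\Gamma$ at $\tilde o$.

Hence $\psi=\tilde\psi$ at the corners of $\Gamma$. Between these corners $\psi-\tilde\psi$ is nonnegative and convex, so it vanishes. ∎

**3.2 Lemma.** *Suppose that $\det A\le\det\tilde A$, that $L$ is admissible at a node $x$, and that $L\ge\tilde L$ near $x$ with equality at $x$. If $x$ is a vertex, suppose also that*
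$$\tilde A\text{ is positive somewhere on }\partial\tilde D_{F(x)}. \tag{$*$}$$
*Then $x$ is a vertex, and $L=\tilde L$ near $x$. The same holds with source and target exchanged.*

*Proof.* At a crossing, follow the target edge. Along it $\tilde\lambda$ is smooth, while the derivative of $\lambda$ jumps down by (K). So $\lambda-\tilde\lambda$ has no local minimum there.

Let $x$ be a vertex with $r_x=0$. Move $x$ and $F(x)$ to infinity by Möbius transformations. Near infinity, the domes become vertical cylinders over convex polygons $\Gamma$, $\tilde\Gamma$. After scaling, the isometry preserves height and arclength. At height $y$ over $\zeta$ we have
$$\lambda=\frac{\alpha(y^2+|\zeta-o|^2)+\det A/\alpha}{y}$$
for some $\alpha>0$ and $o\in\mathbb C$, and similarly for $\tilde\lambda$. Equality at $x$ means $\alpha=\tilde\alpha$, and admissibility means that $o$ is inside $\Gamma$. Hence $|\tilde\Gamma-\tilde o|\le|\Gamma-o|$. Lemma 3.1 gives equality, which forces $\lambda=\tilde\lambda$.

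Let $r_x>0$. The hemisphere over $\partial D_x$ is a hyperbolic plane with unit normal $n=H(x)/r_x$. The planes of the cells at $x$ are orthogonal to it and cut out a convex polygon $\Gamma$. The maps $M_Q$ at $x$ take $n$ to $\tilde n$, and take $\Gamma$ isometrically to $\tilde\Gamma$. Near $x$, each $H(z)$ is a nonnegative combination of $n$ and a point of $\Gamma$. Equality at $x$ means $\operatorname{tr}(An)=\operatorname{tr}(\tilde A\tilde n)$, so $\lambda\ge\tilde\lambda$ on $\Gamma$.

On the hyperbolic plane, $\lambda=m\cosh d(o,\cdot)$, where $m>0$, $m^2=4\det A+\operatorname{tr}(An)^2$, and $o$ is inside $\Gamma$. Thus $\tilde m^2\ge m^2$, and $(*)$ gives $\tilde\lambda=\tilde m\cosh d(\tilde o,\cdot)$ with $\tilde m\ge m$. Lemma 3.1 applies as before. ∎

**3.3 Corollary.** *Let $\det A\le\det\tilde A$ and $L\ge\tilde L$ on an open set. Suppose that $L$ is admissible on the set $Z$ where equality holds, and that $(*)$ holds at the vertices in $Z$. Then $Z$ is empty or noncompact. The same holds with source and target exchanged.*

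Indeed, otherwise the convex hull of $Z$ has an extreme point. Since $L-\tilde L$ is affine on pieces, this point is a node. Lemma 3.2 makes it an interior point of $Z$, a contradiction.

## 4 Nodal domains

We call $L$ a *horofunction with pole $p$* if $A(z)=k|z-p|^2$ with $k>0$, or $A=k$ for $p=\infty$. Then $\det A=0$, and $\nu_T>0$ precisely if $p$ is outside the closed face disk of $T$. For horofunctions, $(*)$ follows from the other hypotheses of Lemma 3.2. On the target we use the horofunctions

$$\tilde L=\sigma|F-q|^2+P/\sigma\quad(\text{pole }q),\qquad\tilde L=\sigma\quad(\text{pole }\infty). \tag{7}$$

By (3), $\tilde L$ agrees on a given piece $Q$ with the source horofunction

$$L=|az+b-q(cz+d)|^2+|a-qc|^2P,\quad\text{respectively}\quad L=|cz+d|^2+|c|^2P, \tag{8}$$

whose pole is $M_Q^{-1}(q)$. We will estimate $M_Q$ by finding conditions under which $v=\tilde L-L$ cannot vanish on a piece.

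For a source horofunction $L$, let $W_1$ be the union of the cells whose closed face disk contains its pole. Let $W_0=\{L\le0\}$ and $W=W_0\cup W_1$. Outside $W$, the function $L$ is admissible. Define $\tilde W\subset\Omega$ in the same way for $\tilde L$.

Throughout this section, $B\subset\Omega$ is a closed disk or annulus disjoint from $\tilde W$. The sets $\{v>0\}$ and $\{v<0\}$ are taken in $B$. Primes refer to another source horofunction $L'$.

**4.1 Lemma.** *Every component of $\{v<0\}$ meets $\partial B$. Every component of $\{v>0\}$ meets $\partial B\cup W$.*

*Proof.* Let $U$ be a component for which this fails. The function $L/\tilde L$ is continuous on $B$, positive on $U$, and equal to $1$ on $\partial U$. If $v<0$ on $U$, let $k$ be its maximum on $\bar U$ and apply Corollary 3.3 to $k\tilde L\ge L$. If $v>0$, let $k$ be its minimum and use $L\ge k\tilde L$. ∎

**4.2 Lemma.** *Let $xy$ be a side in the interior of $B$ whose relative interior misses $W_1$. Suppose that $v$ vanishes identically on exactly one of the two adjacent pieces. Then there are horofunctions $L'$ arbitrarily close to $L$, with pole not at a vertex, such that $v'$ vanishes on $xy$ and has the same strict sign $\epsilon$ in the interior of both pieces.*

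*If such a $v'$ takes the sign $-\epsilon$ arbitrarily close to $x$ and to $y$, then $\{v'>0\}$ or $\{v'<0\}$ is disconnected.*

*Proof.* Rotate the linear function $\lambda$ by a small angle $\tau$ about the hyperbolic line over $xy$. Its values on that line do not change. On the piece where $v=0$, its conormal derivative changes by $\pm\nu_T\tau+O(\tau^2)$ with $\nu_T>0$. So we can choose the sign of $v'$ there, while the sign on the other piece persists. The pole is not an end of the axis, so it moves.

If the set where $v'$ has sign $-\epsilon$ is connected, an arc in it completes $xy$ to a Jordan curve. This curve separates the interiors of the two pieces, and $v'$ never has the sign $\epsilon$ on it. ∎

**4.3 Lemma.** *Suppose that $B$ misses $W$, and that $v$ vanishes identically on no piece meeting $\partial B$. Suppose that for all $L'$ close to $L$, each of the sets $\{v'>0\}$, $\{v'<0\}$ has at most one component meeting $\partial B$. Then $v$ vanishes identically on no piece meeting $B$.*

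*Proof.* Otherwise apply Lemma 4.2 to a boundary side of the union of such pieces. By Lemma 3.2, $v'$ takes the sign $-\epsilon$ near both ends. But by Lemma 4.1, both sets are connected. ∎

The next lemma is a discrete Cauchy estimate. Here the pole lies inside $B$.

**4.4 Lemma.** *Let $B$ be a closed disk and $Q$ a piece meeting $B$. If the pole $p$ of $M_Q$ lies in $B$ at distance more than $5h$ from $\partial B$, then $\sigma\ge|cz+d|^2+|c|^2P$ somewhere on $\partial B$.*

*Proof.* Take $\tilde L=\sigma$, so that $\tilde W$ is empty, and take $L$ from (8). Suppose that $v<0$ on $\partial B$.

The set $W_1$ is star-shaped about $p$. To see this, let $z\in T$, and let $z'\in T'$ lie between $z$ and $p$. The affine function $P_{T'}-P_T$ is nonpositive at $z$ and nonnegative at $z'$. So it is nonnegative at $p$.

Let $L'$ be close to $L$, with pole $p'$ not at a vertex. Then $W_1'\subset W_1$, and we claim the following.

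(a) *If $W_1'$ is nonempty, it unfolds to a convex polygon on which $v'$ is concave, up to a positive factor.* The set $W_1'$ is star-shaped about $p'$. No ray from $p'$ continues in $W_1'$ beyond a vertex. Otherwise the concave function $P_T$ of the next cell would be nonnegative at $p'$, nonpositive at the vertex, and positive further on. So $W_1'$ is a simple polygon without interior vertices.

Unfold the cones over the sets $H(T)$, for $T\subset W_1'$, into one Minkowski 3-space. Every edge meets the hyperbolic plane, so all vertex angles are less than $\pi$. We obtain the cone over a convex polygon, on which $v'$ extends to a piecewise linear function. It is concave by (K), since $\nu_T\le0$ for these source cells and $\tilde\nu>0$ for all target cells.

(b) *If $W_0'$ and $W_1'$ are both nonempty, they intersect.* The set $W_0'$ contains a vertex $x$, and then $p'\in D_x$. Suppose that no cell at $x$ belongs to $W_1'$. The ray from $x$ through $p'$ is inside the face disk at distance $r_x$, so $p'$ comes before that disk. Hence $P(p')<0$, and $W_1'$ is empty.

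(c) *Each of $\{v'<0\}$ and $\{v'>0\}$ is connected or empty.* The set $W_0'$ is convex, and $v'>0$ on it. So (c) follows from (a), (b), and Lemma 4.1.

The interior of $Q$ misses $W_1$. Following a generic ray from $p$ through $Q$ toward $\partial B$, we find a side $xy$ as in Lemma 4.2. Choose $L'$ as in that lemma. By (c), $v'$ omits the sign $-\epsilon$ near one end, say $x$. Since $\tilde L$ is admissible everywhere, Lemma 3.2 leaves only one possibility: $v'\le0$ near $x$, and $x\in W_1'$.

By (a), $v'\le0$ on $W_1'$. By (b) and Lemma 4.1, $v'\le0$ on all of $B$. Lemma 3.2 now gives $y\in W_1'$ as well. By concavity, $v'$ vanishes on a simple arc from $x$ to $y$ in $W_1'$. Together with $xy$, this arc forms a Jordan curve that disconnects $\{v'<0\}$, contradicting (c). ∎

## 5 The distortion theorem

If a Möbius transformation $M$ has pole $p$, then $|M''/M'|=2/|z-p|$. The following theorem is therefore the analog of Koebe's bound for $f''/f'$.

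**5.1 Theorem.** *There is an absolute constant $C$ with the following property. If $F$ is discrete conformal on $B(z_0,r)$ with mesh size $r/C$, then for every piece $Q$ containing $z_0$, the pole of $M_Q$ has distance at least $r/C$ from $z_0$.*

**5.2 Corollary.** *There is an absolute constant $h_0>0$ such that the following holds. Let $F$ be discrete conformal on $B_1$ with mesh size $h\le h_0$, $F(0)=0$, and $\sigma(0)=1$. Then $\sigma$, $1/\sigma$, $M_Q$, $DF$, and $(DF)^{-1}$ are bounded by $C$ on $B_{7/8}$.*

*If all $r_x$ vanish, then on a piece $Q\subset T$ meeting $B_{7/8}$, with pole $p$,*
$$|\mu_F|=\Big|\frac{F_{\bar z}}{F_z}\Big|\le\frac{R_T}{|o_T-p|}\le CR_T.$$
*The first inequality is an equality at vertices.*

*Proof of the corollary.* The theorem gives $|c|\le C|g|$. By (4) and (5), $|\nabla\log\sigma|\le C$. So $\sigma$, $1/\sigma$, $c$, and $d$ are bounded, and (6) bounds $DF$, its inverse, and $M_Q(z)$. The identities $a=cM_Q+1/g$ and $b=gM_Q-az$ bound the remaining entries. For the last claim, translate $o_T$ to $0$ and use (5) together with
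$$R_T^2|g|^2-|z\bar g+\bar cP|^2=(|d|^2-|c|^2R_T^2)\,P\ge0.\qquad∎$$

*Proof of Theorem 5.1.* We may assume that $F$ is defined on $B_1$, that $0$ is a vertex within $3h$ of $z_0$, and that $F(0)=0$. The mesh size $h$ will be small compared with all constants chosen below. Put
$$N=\tilde\varphi\circ F=|F|^2+\tilde P\circ F.$$

*Step 1: A Schwarz lemma.* Because vertex disks are disjoint, $\varphi>r_0^2$ on source edges not ending at $0$. Likewise $\tilde\varphi>\tilde r_0^2$ on such target edges. On the pieces at $0$, the conditions $\varphi>r_0^2$ and $N>\tilde r_0^2$ are equivalent, since by (3) both say that $H(z)$ and $H(0)$ have negative Minkowski product. So $N>\tilde r_0^2$ on the boundary of the union of these pieces and, by convexity of $\tilde\varphi$, outside it.

We may thus scale the target so that $\min_{|z|=1/2}N=1$, and then $\tilde r_0<1$. We claim that

$$\sigma(1-N)\le1-\varphi\quad\text{on }\bar B_{1/2}. \tag{9}$$

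The right side is positive, and the left side is nonpositive on the boundary. If (9) fails, then for some $0<k<1$ the function $1-\varphi-k\sigma(1-N)$ is nonnegative on $B_{1/2}$ with nonempty compact zero set.

Apply Corollary 3.3 with $A=1-|z|^2$ and $\tilde A=k(1-|z|^2)$. The first is admissible, and $\det A<\det\tilde A$. At a vertex in the zero set we have $N<1$, so its target disk meets $B_1$. That disk does not contain $B_1$, since $\tilde r_0<1$ and vertex disks are disjoint. So $(*)$ holds, and we have a contradiction.

*Step 2: A packing estimate.* Let $S$ consist of the vertices in $B_{3/4}$ and a maximal $1$-separated subset of the dome over $B_{3/4}$. An element $s\in S$ has a position $z_s$, a *size* $t_s$, and a *block*:

- For a vertex, the size is its radius and the block is its tip.
- For a point of the dome, the size is its height and the block is the projection of the intrinsic unit ball about it.

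The blocks cover $\bar B_{1/2}$. On a block, $|z-z_s|\le2t_s$ and $|P|\le9t_s^2$. In particular, the closed unit balls are compact. The same facts hold in the target, with sizes $\tilde t_s=t_s/\sigma(z_s)$.

We claim that there are disks $\Delta_s\subset\bar B(z_s,Ct_s)$ of radius at least $t_s/C$ that cover no point more than twice, and likewise in the target. For vertices, take the vertex disks.

For a point $s$ of the dome, go down a distance $2$ along the normal of a hemisphere containing it, to a point $Y$. Consider the half-space beyond the plane through $Y$ orthogonal to this normal. After time $\tau$, a geodesic from $Y$ into this half-space has distance $\delta$ from the convex set, where $\sinh\delta\ge\sinh2\cosh\tau$.

Nearest point projection to a closed convex set in $\mathbb H^3$ multiplies lengths at distance $\delta$ by at most $1/\cosh\delta$ [11, Section 1.3]. So the geodesic projects to a path starting at $s$ of length at most $\pi/(2\sinh2)<1/2$. Hence the half-spaces are pairwise disjoint. Their ideal boundaries are disks of the required size, because the normal does not point upward. This proves the claim.

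Let $S'$ be the set of those $s$ whose block contains a point with $N\le3$, and put $\tau_s=\min(\tilde t_s,1)$. For a dome point in $S'$, the disk $\tilde\Delta_s$ lies in $B_C$. For a vertex in $S'$, it meets $B_2$ by (2). Comparing areas, we obtain for fixed $\rho\le1/4$

$$\sum_{|z_s|\ge\rho/2}\frac{t_s^2}{|z_s|^2}\le C\log\frac1\rho,\qquad\sum_{s\in S'}\tau_s^2\le C. \tag{10}$$

*Step 3: $N\le1/2$ on $\bar B_\rho$ for an absolute $\rho>0$.* Suppose that $N>1/2$ somewhere on $\bar B_\rho$, and let $\rho<r<1/2$. The image of the circle $|z|=r$ surrounds $0$ and a point where $\tilde\varphi>1/2$. It does not surround the image of a point of $|z|=1/2$ where $N=1$. Since $\tilde\varphi$ is convex, the circle contains a point $y$ with $1/2\le N(y)\le1$.

We claim that $\sum\tau_s\ge1/10$, where the sum is over those $s\in S'$ whose block meets the circle. We may assume that each term is less than $1/10$. Then $|\tilde P\circ F|<1/10$ at all points of the circle with $N\le3$, so $0.6<|F(y)|<1.1$. The image curve surrounds $0$, so it reaches distance $1/2$ from $F(y)$. Until it does, $N$ stays below $3$. This arc is covered by disks of diameter $4\tau_s$, which proves the claim.

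Integrating against $dr/r$ and using (10), we get
$$\frac1{10}\log\frac1{2\rho}\le C\sum_{s\in S',\ |z_s|\ge\rho/2}\tau_s\frac{t_s}{|z_s|}\le C\sqrt{\log\frac1\rho}.$$
This fails for a sufficiently small absolute $\rho$, which we now fix. By (9), $\sigma\le3$ on $\bar B_\rho$.

*Step 4: An upper bound for $c$.* If $Q$ contains a point $z\in B_{\rho/4}$, its pole satisfies $|z-p|^2\le3/|c|^2+h^2$ by (4). If $|c|$ is large, then $p\in B_{\rho/2}$ and $|cz+d|^2+|c|^2P>3$ on $\partial B_\rho$. This contradicts Lemma 4.4, so $|c|\le C$. By (5), $\sqrt{\sigma+h^2}$ is $C$-Lipschitz on $B_{\rho/4}$.

*Step 5: A lower bound for $\sigma$.* The elements with $z_s\in B_{\rho/8}$ belong to $S'$, and their blocks cover $B_{\rho/16}$. So they satisfy $\sum t_s^2\ge1/C$. By (10), those with $\tilde t_s>1$ contribute only $O(h^2)$, and the others satisfy $\sum\tilde t_s^2\le C$. Hence $\sigma\ge1/C$ at some point of $B_{\rho/8}$.

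Suppose that $\sigma=\varepsilon^2$ at another point of $B_{\rho/8}$, where $\varepsilon$ is a small constant and $h\ll\varepsilon^2$. On a disk of radius $\varepsilon/C$ about that point, $\sigma$, $|g|^2$, and $|g(o)|^2$ are comparable to $\varepsilon^2$. By (5), the image of this disk has area at least $\varepsilon^{-2}/C$. But it lies in $B_1$, since $|F|^2=N-P/\sigma^2$. For small $\varepsilon$ this is impossible.

By continuity, $\sigma>\varepsilon^2$ on $B_{\rho/8}$. So $|g(z_0)|\ge1/C$, and $|z_0-p|=|g(z_0)|/|c|\ge1/C$. ∎

## 6 Maps close to a similarity

Theorem 5.1 controls the scale factor. The next lemma controls the rotation of every piece, however small.

**6.1 Lemma.** *There is an absolute $\varepsilon_0>0$ such that the following holds. Let $F$ be discrete conformal on $B_8$ with mesh size $\varepsilon_0$ and $\sigma(0)=1$. If $|c|\le\varepsilon\le\varepsilon_0$ on all pieces, then there is a rotation $R$ with $\|DF-R\|\le C\varepsilon$ on $B_1$.*

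*Proof.* By (5) and (6), on $B_7$ the quantities $\sigma-1$, $\nabla\sigma$, $|F_z|-1$, and $F_{\bar z}$ are $O(\varepsilon)$. Subtracting from $F$ the Cauchy transform of $F_{\bar z}$ over $B_7$ gives a holomorphic function $f$. The difference $F-f$ is $O(\varepsilon)$ uniformly, and its derivative is $O(\varepsilon)$ in $L^2$.

Thus $|f'|-1=O(\varepsilon)$ in $L^2$. By subharmonicity, $|f'|\le1+C\varepsilon$ on $B_6$, and $|f'|\ge1-C\varepsilon$ at some point of $B_1$. By the Schwarz–Pick lemma, $f'$ is within $C\varepsilon$ of a unimodular constant on $B_5$. Rotate the target so that this constant is $1$.

Take any point of $B_1$ and a piece $Q$ containing it. Translate the point and its image to $0$. Then $F=z+O(\varepsilon)$ on $B_3$, and there is $r\in(1,2)$ such that $e(s)=\|DF(re^{is})-I\|$ has integral at most $C\varepsilon$. Up to $O(\varepsilon)$, both $M_Q$ and $DF(0)$ are a rotation $z\mapsto kz$. We must show that $\theta=|k-1|$ is $O(\varepsilon)$.

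Let $B=\bar B_r$ and $q=3e^{i\omega}$, and define $v$ by (7) and (8). Then $v=0$ on $Q$, and $B$ misses $W\cup\tilde W$. At $z=re^{is}$ we have, with a constant $\omega_0$,
$$v=|z-q|^2-|kz-q|^2+O(\varepsilon)=6r\theta\cos(s-\omega+\omega_0)+O(\varepsilon).$$
The error has $s$-derivative $O(\varepsilon+e(s))$. Its $\omega$-derivative is $O(\varepsilon)$, since it is a trigonometric polynomial of degree one in $\omega$.

Suppose that $\theta/\varepsilon$ is large. Then for each $s$ there are exactly two zeros $\omega_\pm(s)$. They are continuous and piecewise smooth, with
$$|\omega_\pm'|\le1+C\,\frac{\varepsilon+e(s)}{\theta}.$$
So their total variations add up to less than $6\pi$. This sum is the integral over $\omega$ of the number of zeros of $v$ on $\partial B$. Hence there are at most two zeros for a set of $\omega$ of positive measure. For almost every such $\omega$, the zeros are simple and lie in the interiors of pieces. Each sign then occupies at most one arc of $\partial B$, also after a small change of $L$. This contradicts Lemma 4.3. ∎

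The following lemma passes from closeness of the maps to closeness of their Möbius transformations. The index of the sequence is suppressed.

**6.2 Lemma.** *Consider a sequence of discrete conformal maps on $B_4$ with mesh sizes $h\to0$, and positive numbers $E\to0$. If $M_Q=I+O(E)$ and $F=z+o(E)$ uniformly, then $M_Q=I+o(E)$ uniformly for the pieces meeting $B_1$.*

*Proof.* Fix a small $\rho>0$. After rescaling, Lemma 6.1 shows that $DF$ has oscillation $O(\rho E)$ on disks of radius $\rho$. Since $F=z+o(E)$ and $\rho$ is arbitrary, $DF=I+o(E)$ on $B_3$. By (5) and (6), $\sigma=1+o(E)$ and $\nabla\sigma=O(E)$ there.

Take pieces $Q$ meeting $B_1$. Conjugate by translations so that $0\in Q$. By (6),
$$M_Q=\begin{pmatrix}1&0\\c&1\end{pmatrix}+o(E).$$
Suppose that $|c|\ge\kappa E$ along a subsequence, with $\kappa>0$. Choose $q$ with $|q|=1/2$ and $qc>0$. On $B_2$, equations (7) and (8) give
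$$\tilde L=|z-q|^2+P+o(E),\qquad L=|z-q|^2+P-|c|\operatorname{Re}\big(z\,\overline{(z-q)}\big)+o(E).$$
The first error has gradient $O(|z-q|^2E)+o(E)$, and the second has gradient $o(E)$. Writing $z=q+2qse^{i\alpha}$, we obtain
$$v=|c|\big(s^2+\tfrac s2\cos\alpha\big)+o(E),\qquad\partial_\alpha v=-|c|\tfrac s2\sin\alpha+O(s^3E)+o(E).$$

Let $B$ be the annulus $\rho\le s\le1$, with $\rho$ fixed and small in terms of $\kappa$. It contains $0$, and it eventually misses $W\cup\tilde W$, which shrinks to $q$. The function $v$ is positive on the outer circle and on the radius $\alpha=0$. On the inner circle it has exactly two zeros. Near each of them, $\partial_\alpha v$ has one strict sign on all pieces.

These properties persist under small changes of $L$. By Lemma 4.3, $v$ cannot vanish on $Q$, a contradiction. ∎

## 7 Second derivatives

**7.1 Theorem.** *There are absolute constants $h_0>0$ and $C$ with the following property. Let $F$ be discrete conformal on $B_1$ with mesh size $h\le h_0$, normalized by $F(0)=0$ and $\sigma(0)=1$. Then:*

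*(i) If pieces $Q$, $Q'$ contain points $z,z'\in B_{3/4}$, then for a suitable choice of signs*
$$\|M_Q-M_{Q'}\|\le C\,(|z-z'|+h).$$

*(ii) There is an injective holomorphic function $f$ on $B_{1/2}$ such that, for every piece $Q$, on $Q\cap B_{1/2}$*
$$|F-f|+|M_Q-f|\le Ch^2,\qquad|M_Q'-f'|\le Ch^2\log\frac1h,\qquad|M_Q''-f''|\le Ch.$$

Part (i) says that the discrete Schwarzian derivative is bounded down to the mesh size. Part (ii), together with (6), gives
$$DF=Df+O(h),\qquad u_x=\log|f'(x)|+O\big(h^2\log(1/h)\big).$$
In the situation of Definition 1.1, Corollary 5.2 then determines the maximal eccentricity studied in [5]:
$$\max_T|\mu_F|=\frac{R_T}2\Big(\Big|\frac{f''}{f'}\Big|+O(h)\Big).$$

**7.2 Corollary.** *Let $F_n$ be discrete conformal maps on domains exhausting a domain $\Omega$, with mesh sizes tending to zero on compact sets. Suppose that they converge pointwise to a nonconstant function $f$. Then $f$ is conformal, and $F_n$, $M_Q'$, $M_Q''$ converge locally uniformly to $f$, $f'$, $f''$.*

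Indeed, by Corollary 5.2 the values of $\sigma_n$ on a compact set are comparable to each other. They cannot tend to infinity along a subsequence, because $f$ is not constant. They cannot tend to zero, by (ii), because $f$ is finite. Now apply (ii) and Montel's theorem on small disks. A nonconstant holomorphic function that is a locally uniform limit of injective maps is injective.

**7.3 Corollary.** *Consider two tangent circle packings whose nerve is the same triangulated disk, and whose centers span embedded, equally oriented triangulations. Suppose that the first triangulation covers $\bar B_1$ and its radii are at most $h\le h_0$. For a triangle $T$, let $M_T$ map its three circles to the corresponding ones. Then, after a similarity of the target, the $M_T$ satisfy the estimates for $M_Q$ in Theorem 7.1.*

**7.4 Remark.** The order $h$ in (ii) is optimal. By [7], conformal maps are approximated by discrete conformal maps on equilateral lattices. Suppose that the last error in (ii) were $o(h)$ for such a sequence. Difference quotients along an edge would give $M_Q'''-f'''\to0$. The limit would then have vanishing Schwarzian derivative, which is false in general.

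*Proof of Theorem 7.1.* Fix a point of $B_{3/4}$ and a piece $Q_0$ containing it. Translate the point to $0$ and replace $F$ by $M_{Q_0}^{-1}\bullet F$. By Corollary 5.2, this is allowed on a disk of fixed radius, and the bounds of that corollary persist there. Now $M_{Q_0}=I$.

The map $F_r(z)=F(rz)/r$ has mesh size $h/r$ and matrices $\left(\begin{smallmatrix}a&b/r\\rc&d\end{smallmatrix}\right)$. Let $E(r)$ be their largest distance from $\pm I$, over the pieces of $F_r$ meeting $B_1$. By Lemma 6.1 and (6), there is an absolute $r_1>0$ such that $E(r)\le Cr$ for $Ch\le r\le r_1$. We claim that for an absolute constant $K$,

$$E(r)\le Kr^2\qquad\text{for all }r=2^{-j}r_1\ge Kh,\quad j\ge0. \tag{11}$$

Suppose not, and take counterexamples with $K\to\infty$. In each, choose $r$ in this range so that $\Lambda=E(r)/r^2$ is maximal. Then $\Lambda\to\infty$ and $h/r\to0$. Since $E(r)\le Cr$, both $r$ and $E=E(r)$ tend to zero.

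For dyadic $s$ between $r$ and $r_1$, maximality gives $|c|\le\Lambda s$ on $B_s$. So $|F_{\bar z}|\le C\Lambda hs$ there. Subtracting the Cauchy transform of $F_{\bar z}$ over $B_s$ gives a holomorphic $f_s$ with
$$|F-f_s|\le C\Lambda hs^2\quad\text{on }B_s.$$
By Cauchy's estimate, $|f_s'''-f_{2s}'''|\le C\Lambda h/s$ on $B_{s/2}$. Also $|f_{r_1}'''|\le C$ on $B_{r_1/2}$, because $F$ and $F_{\bar z}$ are bounded. Summing a geometric series gives
$$|f_{8r}'''|\le C+C\Lambda h/r=o(\Lambda)\quad\text{on }B_{4r}.$$

Hence $F_r=z+Y(z)+o(E)$ on $B_4$, for a polynomial $Y$ of degree at most two. By maximality, the matrices of $F_r$ are $I+O(E)$ on $B_4$, so $Y=O(E)$. There is a Möbius transformation $G=I+O(E)$ with $G(z)=z+Y(z)+O(E^2)$.

By (6), Lemma 6.2 applies to $G^{-1}\bullet F_r$. It shows that all matrices of $F_r$ on $B_1$ are $G+o(E)$. One of them is $I$, so $E=o(E)$. This contradiction proves (11).

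We return to the original map. Put $\delta=|z-z'|+h$, and apply (11) with $r$ comparable to $\delta$. This gives (i) for small $\delta$. For other $\delta$, (i) follows from Corollary 5.2. For small $\delta$, (11) also gives

$$|M_Q-M_{Q'}|\le C\delta^3\quad\text{on }B(z,2\delta). \tag{12}$$

To prove (ii), take a smooth partition of unity $\chi_j$ on $B_{0.7}$, subordinate to disks of radius $h$ with bounded overlap, whose derivatives of order $k$ are $O(h^{-k})$. Let $Q_j$ be a piece containing the center of the $j$th disk, and put
$$\Psi=\sum_j\chi_jM_{Q_j}.$$
By (12) and Cauchy's estimate, $D^k(\Psi-M_Q)=O(h^{3-k})$ on $Q$ for $k\le3$. Let $\chi$ be a fixed cutoff function supported in $B_{0.7}$ and equal to $1$ near $\bar B_{0.6}$. Since $M_Q$ is holomorphic, $\eta=\chi\Psi_{\bar z}$ satisfies $D^k\eta=O(h^{2-k})$ for $k\le2$.

The function $f=\Psi-\eta*\frac1{\pi z}$ is holomorphic near $\bar B_{0.6}$. Split the kernel smoothly at distance $h$ from $0$. Let derivatives fall on $\eta$ in the inner part, and on the kernel in the outer part. This gives
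$$|D^k(\Psi-f)|\le Ch^{3-k}+Ch^2\int_h^2s^{-k}\,ds\qquad(k=0,1,2).$$
Together with (6), these are the estimates in (ii).

Finally, $F(\partial B_{0.6})$ has distance at least $1/C$ from $F(B_{1/2})$, because $(DF)^{-1}$ is bounded. So $f(\partial B_{0.6})$ winds exactly once around each point of $f(B_{1/2})$. Hence $f$ is injective on $B_{1/2}$. ∎

*Proof of Corollary 7.3.* In a tangent packing, the face circles are the incircles of the triangles. The open disk of a vertex $y\notin T$ misses $T$, so $P_T(y)<-r_y^2$.

Shrink the source radii slightly, keeping the centers. This gives a mesh whose inversive distances are slightly larger than $1$. Prescribe these inversive distances in the target, and keep the boundary radii there. At the tangent packing, the derivative of the interior angle sums with respect to the interior logarithmic radii is, up to sign, a Dirichlet Laplacian with positive weights. By the implicit function theorem, there are nearby radii for which all interior angle sums are $2\pi$.

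The resulting triangulation is embedded, and the strict inequalities persist. So it is a mesh, discretely conformal to the source. Apply Theorem 7.1 and pass to the limit, using Montel's and Hurwitz's theorems for $f$. ∎

## 8 The circumcircle preserving interpolation does not zigzag

We return to Definition 1.1. For a function $w$ on the vertices, let $\mathcal Iw$ be its piecewise linear interpolant. The *exponent-$t$-center preserving* interpolation of [5] is
$$F^{(t)}=\frac{\mathcal I(\sigma^{t/2}F)}{\mathcal I(\sigma^{t/2})},\qquad t\in\mathbb R.$$
It is piecewise linear for $t=0$, preserves angle bisectors for $t=1$, and preserves circumcircles for $t=2$. The value $t=1$ minimizes the maximal dilatation, but the authors of [5] observed that pulled back checkerboards look better for $t=2$.

Each $F^{(t)}$ maps lines to polygonal lines, and we measure how much these turn. Fix a closed disk $K\subset\Omega$. For a map $G$, let $\kappa(G)$ be the total absolute curvature of $G(l\cap K)$, integrated over all lines $l$. Lines are measured by their direction $u=e^{i\omega}$, $0\le\omega<\pi$, and their signed distance from the origin.

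For a conformal map $f$, put $\gamma=f''/f'$. The image of a line turns at the rate $\operatorname{Im}(\gamma u)$, so
$$\kappa(f)=2\int_K|\gamma|\,dA.$$

**8.1 Theorem.** *Let $F_n$ be discrete conformal maps between combinatorially equivalent Delaunay triangulations, converging to $f$ as in Corollary 7.2. Suppose that the angles of the source triangles are bounded away from zero, and that $f$ is not a similarity. Then*
$$\lim\kappa(F_n^{(2)})=\kappa(f),\qquad\liminf\kappa(F_n^{(t)})>\kappa(f)\quad\text{for every }t\ne2.$$
*For $t=2$, the image of a line with direction $u$ turns at an edge $e$ by the angle*
$$\ell_e^*\,|\langle u,n_e\rangle|\,\operatorname{Im}(\gamma u)+o(\ell_e).$$
*Here $\ell_e$ is the length of $e$, $n_e$ is its unit normal, and $\ell_e^*$ is the distance between the two adjacent circumcenters.*

So for $t=2$, up to the error term, every corner turns the same way as the smooth curve. For every other $t$, a definite amount of turning back and forth survives any refinement.

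*Proof.* Let $J_e(w)$ be the jump of the normal derivative of $\mathcal Iw$ across $e$. The gradient of $\mathcal I(|z|^2)$ on $T$ is $2o_T$. By the Delaunay condition, $J_e(|z|^2)=2\ell_e^*\ge0$.

Let $T$, $T'$ be the triangles at $e$, and put the origin at an end of $e$. By Theorem 7.1(i), $M_T-M_{T'}$ is $O(h)$ on a fixed disk. It vanishes at both ends of $e$. So on $T\cup T'$ it is $O(h\ell_e^2)$, and its derivative is $O(h\ell_e)$. After a similarity of the target, Corollary 7.2 therefore gives, at all four vertices,
$$F=z+\tfrac12\gamma z^2+o(\ell_e^2),\qquad\sigma^{t/2}=1-\tfrac t2\operatorname{Re}(\gamma z)+o(\ell_e).$$
Hence
$$F^{(t)}=z+\tfrac12\gamma\,\mathcal I(z^2)-\tfrac t2\big(\mathcal I(z\operatorname{Re}\gamma z)-z\operatorname{Re}\gamma z\big)+o(\ell_e^2).$$
By the angle bound, the error has gradient $o(\ell_e)$. So the normal derivative of $F^{(t)}$ jumps by $V_e+o(\ell_e)$, where

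$$V_e=\frac{2-t}4\,\gamma\,J_e(z^2)-\frac t4\,\bar\gamma\,J_e(|z|^2). \tag{13}$$

The image of a line turns by $|\langle u,n_e\rangle|\operatorname{Im}(V_e\bar u)+o(\ell_e)$. For $t=2$, this is the last claim of the theorem.

The lines of direction $u$ that cross an element $ds$ of $e$ have measure $|\langle u,n_e\rangle|\,ds$. By the angle bound, both jumps in (13) are $O(\ell_e)$, and $\ell_e^2$ is comparable to the area of the adjacent triangles. Hence, up to $o(1)$, $\kappa(F_n^{(t)})$ is the total variation over $K$ of the measure
$$m_n=\sum_e\operatorname{Im}(V_e\bar u)\,\langle u,n_e\rangle^2\,ds\,d\omega.$$
For the same reason, no mass accumulates on $\partial K$. For a quadratic polynomial $w$, we have the weak convergence

$$\sum_eJ_e(w)\langle u,n_e\rangle^2\,ds=\partial_u^2\,\mathcal Iw\ \longrightarrow\ \partial_u^2w\,dA. \tag{14}$$

By (13) and (14), $m_n$ converges weakly to $m=\operatorname{Im}(\gamma u)\,dA\,d\omega$ for every $t$. So $\liminf\kappa(F_n^{(t)})\ge\kappa(f)$. For $t=2$, the sign of $J_e(|z|^2)$ gives
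$$|m_n|=\tfrac12|\operatorname{Im}(\gamma u)|\;\partial_u^2\,\mathcal I(|z|^2)\,d\omega\ \longrightarrow\ |m|,$$
which proves the first claim.

Now suppose that $\kappa(F_n^{(t)})\to\kappa(f)$ along a subsequence. Then $|m_n|\to|m|$ weakly over $K$. Testing with $\operatorname{Im}(\gamma u)$ and its absolute value, we obtain $\sum_e\int_{e\cap K}D(V_e,\gamma,n_e)\,ds\to0$, where
$$D(V,\gamma,n)=\int_0^\pi(|X|-X)\,\langle u,n\rangle^2\,d\omega,\qquad X=\operatorname{Im}(V\bar u)\operatorname{Im}(\gamma u).$$

The function $D$ is continuous and homogeneous of degree one in $V$ and in $\gamma$. It vanishes only if the two factors of $X$ are linearly dependent, that is, only if $\operatorname{Im}(V\gamma)=0$. By compactness, for every $\varepsilon>0$ there is $C_\varepsilon$ with
$$|\operatorname{Im}(V\gamma)|\le\varepsilon|V||\gamma|+C_\varepsilon D.$$
Therefore $\sum_e\int_{e\cap K}|\operatorname{Im}(V_e\gamma)|\,ds\to0$.

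By (13), $\operatorname{Im}(V_e\gamma)=\frac{2-t}4\operatorname{Im}\big(\gamma^2J_e(z^2)\big)$. Multiplying by $\langle u,n_e\rangle^2$ and using (14), we find that $(2-t)\operatorname{Im}(\gamma^2u^2)=0$ on $K$ for all $u$. Since $f$ is not a similarity, $t=2$. ∎

**8.2 Remark.** Our estimates are interior estimates for maps between plane domains. They hold for any boundary conditions, but do not say how fast a particular boundary value problem converges. We have not determined whether the logarithm in (1) is necessary, or how far the angle bound in Theorem 8.1 can be weakened.
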